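# The unbounded advantage of entanglement in decentralized LQG control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shared entanglement is known to lower the cost of some decentralized control problems with discrete actions. We show that it also lowers the optimal cost in linear-quadratic-Gaussian (LQG) control, and by an unbounded factor. In our problem, $n$ helpers signal over Gaussian links to a controller that regulates an unstable plant for $L$ steps. All signals are classical, and only the helpers share entanglement. A lattice-based strategy lets the helpers round their observations jointly, so that their rounding errors do not add up. A new lower bound shows that every classical strategy, linear or not, must pay for this addition at every step. For suitable parameters, the optimal classical cost exceeds the optimal entangled cost by a factor of more than $\frac15(4n/e^2)^L$. Since $8>e^2$, the advantage is unbounded already with three controllers, and it is strict with a single step.

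## I. Introduction

Witsenhausen's counterexample [1] showed that decentralized LQG problems can reward strategies that have no counterpart in centralized control. When one controller can signal to another, quantization can outperform every linear law by an arbitrarily large factor [2]. Shared randomness, in contrast, never helps, since the controllers can fix its best realization in advance.

Shared entanglement cannot be removed in this way. Duy, McKague and Wehner [3] showed that it gives an unbounded gain in a discrete version of Witsenhausen's problem, with the Gaussian noise replaced by a channel from zero-error information theory. They asked for which other control circuits entanglement is useful. Later work formalized quantum strategies for teams [4], [5] and found advantages in binary team problems [6], [7], in routing [8], and in communication over specially constructed channels [9], [10]. To our knowledge, the question has remained open for LQG problems, the class to which the original counterexample belongs.

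There are two obstacles. First, an LQG problem leaves no room to write a Bell test into the cost or the noise. In a static team with convex quadratic cost, entanglement is in fact useless: the conditional mean of each action depends only on that controller's observation, and Jensen's inequality applies. Second, an advantage must be proved against all nonlinear classical strategies. The usual cut-set bounds cannot do this, because they hold for entangled strategies too (Theorem 2 below).

In this paper we answer the question with the problem stated in Section II. A controller observes an unstable plant through the sum of $n$ large disturbances, and each disturbance is known to one helper. The natural classical strategy is the lattice version, due to Krithivasan and Pradhan [11], of Körner–Marton coding [12]. Each helper quantizes its disturbance, and the controller adds the results. The controller then suffers $n$ independent rounding errors.

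In Section III we show that entangled helpers can arrange for a total error worth only $e^2/4\approx1.85$ rounding errors, whatever $n$ is. They encode their observations as phases of a shared state and measure in a Fourier basis. This mechanism comes from the modular-sum protocols of Buhrman, van Dam, Høyer and Tapp [13]; a two-party version in higher dimension appears in [14]. We combine it with tapered amplitudes, as in phase estimation [15], and with a lattice that is good for Gaussian noise and has an equally good dual.

In Section IV we prove that classical helpers cannot avoid the factor $n$. For two encoders, Wagner [16] showed that lattice coding of a Gaussian difference is within one bit of optimal. That is too coarse here, since two entangled helpers gain less than $0.06$ bit per dimension. Our bound must also cover helpers that remember their past and code across time. Like the bound of Grover, Park and Sahai for Witsenhausen's problem [17], it uses a hypothetical Gaussian noise whose variance is a free parameter. Section V combines the two bounds. The plant turns each step's error into the next step's uncertainty, so the gain compounds.

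To see the size of the effect, take two helpers. With one step, there are problems whose entangled cost is below $0.0739$ and whose classical cost is above $0.0740$. With one hundred steps, there are problems in which the two costs differ by a factor of more than $500$.

We conclude in Section VI with the questions that remain.

## II. Notation and problem statement

Logarithms are natural, and
$$\gamma:=e^2/4 .$$
The problem has integer parameters $n\ge2$ (helpers), $L\ge1$ (steps), $m\ge2$ (dimension) and $q\ge2$ (plant gain), and real parameters $\sigma,k>0$. It is defined as follows, for $1\le t\le L$ and $1\le i\le n$.

- The primitive random variables are independent and Gaussian:
$$W_t\sim\mathcal N(0,I_m),\qquad X_{i,t}\sim\mathcal N(0,\sigma^2I_m),\qquad Z_{i,t}\sim\mathcal N(0,1).$$
- The state evolves linearly:
$$S_1=W_1,\qquad S_{t+1}=q(S_t-V_t)+W_{t+1}.$$
- At time $t$, helper $i$ observes $X_{i,t}$ and applies a scalar input $U_{i,t}$.
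- The main controller then observes
$$Y_t=S_t+\sum_{i}X_{i,t}\qquad\text{and}\qquad R_{i,t}=U_{i,t}+Z_{i,t}\quad(1\le i\le n),$$
and applies $V_t\in\mathbb R^m$.
- The cost is
$$J=\sum_{t}D_t+k^2\sum_{i,t}\mathbb E\,U_{i,t}^2,\qquad D_t:=\frac1m\mathbb E\|S_t-V_t\|^2 .$$

This is an LQG problem with $n+1$ controllers. Each controller remembers its own past.

In a *classical strategy*, each input is a measurable function of that controller's history and of a shared random variable independent of the primitive ones. In an *entangled strategy*, the helpers also hold parts of a finite-dimensional quantum state, prepared in advance. At each step, a helper may measure its own part, in a way that depends on its history, and use the outcome. The state and the measurements may depend on the shared random variable. The main controller remains classical.

The infima of $J$ over the two classes are denoted by $J_{\rm cl}$ and $J_{\rm ent}$. The cost is an average over the shared random variable, so neither infimum changes if that variable is removed.

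## III. Lattice-based entangled strategies

For a lattice $\Lambda\subset\mathbb R^m$, let $|\Lambda|$ be its covolume and $\Lambda^*=\{\nu:\langle\nu,\lambda\rangle\in\mathbb Z\ \text{for all }\lambda\in\Lambda\}$ its dual. Let $\mathcal V(\Lambda)$ be its Voronoi cell, with ties broken so that it is a fundamental domain. For $\psi\in L^2(\mathbb R^m)$, write
$$\hat\psi(u)=\int\psi(\nu)e^{2\pi\mathrm i\langle\nu,u\rangle}d\nu .$$
If $\|\psi\|_2=1$, then $|\hat\psi|^2$ is a probability density.

**Theorem 1.** *Fix $n,L,q$, and let $k=q^{-m}/m$. For any choice of $\sigma=\sigma(m)$,*
$$\limsup_{m\to\infty}J_{\rm ent}\le\frac1{q^2}\sum_{t=1}^L\sum_{j=1}^t\gamma^j .$$

*Remark:* The bound does not depend on the number of helpers.

*Proof.* The following lemma is the only place where entanglement is used.

**Lemma 1 (Joint rounding).** *Let $\psi$ have unit norm and vanish outside $\mathcal V(\Lambda^*)$. There is a procedure, using shared randomness and a shared state of local dimension $q^m$, in which helper $i$ turns an input $x_i\in\mathbb R^m$ into an output $A_i\in\Lambda/q\Lambda$, with the following property. The shared randomness includes a dither $\Theta$, and for all inputs,*
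$$\Theta+\sum_ix_i-\sum_iA_i \pmod{q\Lambda}$$
*has the law of $E \bmod q\Lambda$, where $E$ has density $|\hat\psi|^2$.*

*Proof.* See Appendix A.

The next lemma supplies the lattices.

**Lemma 2.** *Let $s,\rho>0$ satisfy $\rho/(s+\rho)>\gamma/q^2$. For each $m$ there are $\Lambda$ and $\psi$ as in Lemma 1 such that, as $m\to\infty$:*

1. *the total variation distance between $|\hat\psi|^2$ and $\mathcal N(0,\rho I_m)$ tends to $0$;*
2. *a vector with law $\mathcal N(0,(s+\rho)I_m)$ lies in $\mathcal V(q\Lambda)$ with probability tending to $1$.*

*Proof.* See Appendix B.

Fix $\theta\in(\gamma/q^2,1)$, and define
$$s_1=1,\qquad s_{t+1}=q^2\theta s_t+1,\qquad\rho_t=\frac{\theta s_t}{1-\theta}.$$
Then $\rho_t/(s_t+\rho_t)=\theta$. Let $\Lambda_t,\psi_t$ be given by Lemma 2 for $(s_t,\rho_t)$.

At time $t$, the helpers apply Lemma 1 to the inputs $X_{i,t}$, using a fresh state and fresh shared randomness. Helper $i$ represents its output $A_{i,t}$ by one of $q^m$ points spaced $\sqrt m$ apart and centered at $0$, and applies that point as $U_{i,t}$. Hence $k^2U_{i,t}^2\le1/(4m)$, and the total input cost tends to $0$.

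The main controller decodes each $R_{i,t}$ to the nearest point, obtaining $\hat A_{i,t}$. Each decoding fails with probability at most $\Pr(|Z_{i,t}|\ge\sqrt m/2)$, which tends to $0$. The controller computes the representative $G_t\in\mathcal V(q\Lambda_t)$ of
$$Y_t+\Theta_t-\sum_i\hat A_{i,t}\pmod{q\Lambda_t},$$
and applies
$$V_t=\begin{cases}(1-\theta)G_t&\text{if }\|G_t\|^2\le2m(s_t+\rho_t),\\0&\text{otherwise.}\end{cases}$$

Let $\bar E_t$ be the residue of $\Theta_t+\sum_i(X_{i,t}-A_{i,t})$ modulo $q\Lambda_t$. By Lemma 1, its conditional law given the primitive variables and the earlier residues is fixed. So the $\bar E_t$ are independent of each other and of the $W_t$. By part 1 of Lemma 2, we can enlarge the probability space to carry vectors $E^*_t\sim\mathcal N(0,\rho_tI_m)$, independent of each other and of the $W_t$, such that $\bar E_t=E_t^*\bmod q\Lambda_t$ with probability tending to $1$.

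Now consider the linear system
$$S_1^*=W_1,\qquad V_t^*=(1-\theta)(S_t^*+E_t^*),\qquad S^*_{t+1}=q(S^*_t-V_t^*)+W_{t+1}.$$
By induction, $S_t^*\sim\mathcal N(0,s_tI_m)$ and $S_t^*-V_t^*\sim\mathcal N(0,\theta s_tI_m)$, because $\theta^2s_t+(1-\theta)^2\rho_t=\theta s_t$.

With probability tending to $1$, the following hold for every $t$:

- all the $A_{i,t}$ are decoded correctly;
- $\bar E_t=E_t^*\bmod q\Lambda_t$;
- $S_t^*+E_t^*$ lies in $\mathcal V(q\Lambda_t)$ and has squared norm at most $2m(s_t+\rho_t)$.

On this event, induction gives $S_t=S_t^*$, $G_t=S_t^*+E_t^*$ and $V_t=V_t^*$ for all $t$.

It remains to bound the cost on the complementary event. We always have $\|V_t\|^2\le2m(s_t+\rho_t)$. Therefore $\|S_t-V_t\|\le c_0(\sqrt m+\sum_j\|W_j\|)$, where $c_0$ does not depend on $m$. The second moment of $\|S_t-V_t\|^2/m$ is thus bounded in $m$. By the Cauchy–Schwarz inequality, the complementary event contributes $o(1)$, and so $D_t\le\theta s_t+o(1)$.

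As $\theta\downarrow\gamma/q^2$, we have $\theta s_t\to q^{-2}\sum_{j=1}^t\gamma^j$. The theorem follows. ∎

## IV. Lower bounds on the cost

Throughout this section the strategy has finite cost, uses no shared randomness, and satisfies $\mathbb E\,U_{i,t}^2\le P$ for all $i,t$. For an integer $r\ge1$, which we are free to choose, put
$$C=\tfrac12\ln(1+P),\qquad\beta=\frac{q^2}{(1+P)^{(1+L/r)/m}\,\bigl(1+n^rq^{2L}/\sigma^2\bigr)} .$$

We write $N^v$ for a test noise with law $\mathcal N(0,vI)$, independent of everything else. For a random vector $X\in\mathbb R^d$ and side information $H$, define
$$\Phi_v(X|H):=I(N^v;X+N^v\mid H)=h(X+N^v|H)-h(X|H).$$
Adding to $H$ further variables, independent of $N^v$, can only increase $\Phi_v$. If $X\sim\mathcal N(0,\sigma^2I_d)$, then
$$\Phi_v(X|H)=\frac d2\ln\Bigl(1+\frac v{\sigma^2}\Bigr)+I(X;H)-I(X+N^v;H).\tag{1}$$
All entropies below are finite, since the variances are finite and the links carry finite information.

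We begin with a cut-set bound. Its first step is also the first step of the classical bound.

**Theorem 2.** *Every entangled strategy satisfies $D_\tau\ge q^{-2}\beta^\tau$ for $1\le\tau\le L$.*

*Proof.* Define the uncontrolled state by $\bar S_1=W_1$ and $\bar S_{t+1}=q\bar S_t+W_{t+1}$. Put $T_t=\sum_iX_{i,t}$ and $\bar Y_t=\bar S_t+T_t$. Since $S_t=\bar S_t-\sum_{j<t}q^{t-j}V_j$, induction shows that
$$S_t-V_t=\bar S_t-\hat S_t,\tag{2}$$
where $\hat S_t$ is a function of $\bar Y_1,\dots,\bar Y_t$ and the link outputs up to time $t$.

Fix $\tau$. Symbols without a time index, such as $X_i$, $R_i$, $T$ and $\bar S$, denote the blocks for times $1,\dots,\tau$. Write $R=(R_1,\dots,R_n)$.

The vector $\bar S_\tau$ is white Gaussian with variance at least $q^{2\tau-2}$. The block $\bar S$ is independent of $(T,R)$, because the helpers do not observe the plant. The Gaussian rate-distortion bound [18] therefore gives
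$$\frac m2\ln\frac{q^{2\tau-2}}{D_\tau}\le I(\bar S;\bar Y,R)=h(T+\bar S|R)-h(T|R).$$
The eigenvalues of the covariance of $\bar S$ are at most $\sum_{t\le\tau}\sum_{j<t}q^{2j}\le q^{2L}$. So for $K\ge q^{2L}$, the noise $N^K$ can be realized as $\bar S$ plus an independent Gaussian vector. Adding that vector cannot decrease entropy, and hence
$$\frac m2\ln\frac{q^{2\tau-2}}{D_\tau}\le\Phi_K(T|R)\qquad\text{for all }K\ge q^{2L}.\tag{3}$$

Now let $H=(R,X_2,\dots,X_n)$, so that $\Phi_K(T|R)\le\Phi_K(X_1|H)$. Local measurements cannot signal, so $X_1$ is independent of $(X_j,R_j)_{j\ge2}$. Thus
$$I(X_1;H)=I\bigl(X_1;R_1\mid(X_j,R_j)_{j\ge2}\bigr)\le h(R_1)-h(Z_1)\le\tau C.$$
The theorem follows from (1) and (3) with $K=q^{2L}$. ∎

Classical strategies lose a further factor of nearly $n$ at every step, as long as the errors $D_t$ are small.

**Theorem 3.** *Every classical strategy satisfies, for $1\le\tau\le L$,*
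$$D_\tau\ge\frac1{q^2}\prod_{t=1}^\tau\frac{n\beta}{1+(n-1)D_t}.$$

*Proof.* We keep the notation of the previous proof. The strategy is now deterministic, so the pairs $(X_i,R_i)$ are independent across $i$. Also $I(X_i;R_i)\le\tau C$. We bound the right side of (3) in three steps.

*Step 1: Separating the times.* Write the test noise as $N=N^K=\sum_iN^{(i)}$, with independent terms of variance $K/n$. Define
$$B_i=X_i+N^{(i)},\qquad H_{i,t}=(R_i,\ X_{i,<t},\ B_{i,>t}),\qquad H_t=(H_{1,t},\dots,H_{n,t}).$$
Thus $H_{i,t}$ contains all link outputs of helper $i$, its exact past, and a noisy version of its future. The chain rule gives
$$\Phi_K(T|R)=\sum_tI(N_t;\,T+N,R,N_{<t}).$$
The triple $(T+N,R,N_{<t})$ is a function of $(T_t+N_t,H_t,N_{<t})$. Moreover, $N_t$, $N_{<t}$ and $(T_t,H_t)$ are mutually independent. Hence
$$\Phi_K(T|R)\le\sum_{t=1}^\tau\Phi_K(T_t|H_t).\tag{4}$$

*Step 2: The loss at one time.* Write $\operatorname{mmse}(X|H)=\mathbb E\|X-\mathbb E[X|H]\|^2$. The next lemma is the step that entangled strategies escape.

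**Lemma 3.** *Let $(\xi_i,F_i)$, $1\le i\le n$, be independent pairs, where $\xi_i\in\mathbb R^m$ has finite variance and $h(\xi_i|F_i)$ is finite. Suppose that $\operatorname{mmse}(\xi_i\mid F_i,\xi_i+N^1)\le mD$ for every $i$. Then for $K\ge1$,*
$$\Phi_K\Bigl(\sum_i\xi_i\Bigm|F_1,\dots,F_n\Bigr)\le\frac1n\sum_i\Phi_K(\xi_i|F_i)-\frac m2\ln\frac n{1+(n-1)D}.$$

*Proof.* See Appendix C.

We apply the lemma to the independent pairs $(X_{i,t},H_{i,t})$, with $D=D_t$. To check its hypothesis, consider an observer who knows
$$R_i,\qquad X_{i,<t},\qquad X_{i,t}+W_t,\qquad\mathcal E:=\bigl(W_{<t},(X_j,R_j)_{j\ne i}\bigr).$$
This observer can compute $\bar S_{t-1}$ (with $\bar S_0=0$), all of $\bar Y_1,\dots,\bar Y_t$, and therefore $\hat S_t$. It can estimate $X_{i,t}$ by
$$(X_{i,t}+W_t)-\hat S_t+q\bar S_{t-1}.$$
The error is $\bar S_t-\hat S_t$, whose mean square is $mD_t$ by (2).

The variable $\mathcal E$ is independent of $(X_i,R_i,W_t)$, so dropping it leaves the minimum mean-square error unchanged. Adding $B_{i,>t}$ cannot increase that error. Finally, $W_t$ is independent of $(X_{i,t},H_{i,t})$ and has the law of $N^1$. So the hypothesis holds, and (4) yields
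$$\Phi_K(T|R)\le\frac1n\sum_i\sum_t\Phi_K(X_{i,t}|H_{i,t})-\frac m2\sum_t\ln\frac n{1+(n-1)D_t}.\tag{5}$$

*Step 3: The information supplied by one helper.* Fix $i$ and omit it from the notation, so that $X,R,B,H_t$ now refer to helper $i$ alone. Let $B'$ be $B$ plus independent white Gaussian noise of variance $K-K/n$. Then $H_t - X_t - B_t - B'_t$ is a Markov chain, and (1) gives
$$\Phi_K(X_t|H_t)=\frac m2\ln\Bigl(1+\frac K{\sigma^2}\Bigr)+I(X_t;H_t|B_t)+I(B_t;H_t|B'_t).\tag{6}$$

The triples $(X_t,B_t,B_t')$ are independent across $t$, and the added noises are independent of $(X,R)$. For the first information term, this gives
$$\sum_tI(X_t;H_t|B_t)=\sum_tI(X_t;R\mid B,X_{<t})=I(X;R|B)\le I(X;R)\le\tau C.\tag{7}$$
For the second, define
$$g_t(v)=I\bigl((X+N^v)_{\ge t};R\mid X_{<t}\bigr)\in[0,\tau C].$$
The same independence, followed by the chain rule, gives
$$\begin{aligned}I(B_t;H_t|B_t')&=I(B_t;R\mid B'_{\ge t},B_{>t},X_{<t})\\&\le I(B_{\ge t};R\mid B'_{\ge t},X_{<t})=g_t(K/n)-g_t(K).\end{aligned}\tag{8}$$

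The last quantity need not be small for a given $K$. But (3) holds for every $K\ge q^{2L}$, so we average over the $r$ test variances
$$K=n^jq^{2L},\qquad j=0,\dots,r-1.$$
The differences in (8) telescope, and their average is at most $\tau C/r$. Combining (3) with (5)–(8),
$$\frac m2\ln\frac{q^{2\tau-2}}{D_\tau}\le\tau C\Bigl(1+\frac\tau r\Bigr)+\frac{m\tau}2\ln\Bigl(1+\frac{n^rq^{2L}}{\sigma^2}\Bigr)-\frac m2\sum_{t=1}^\tau\ln\frac n{1+(n-1)D_t}.$$
Since $\tau\le L$, rearranging proves the theorem. ∎

## V. Entangled strategies outperform all classical strategies by an unbounded factor

**Theorem 4 (Unbounded advantage).** *Fix $n\ge2$, $L\ge1$ and $q\ge2$. Let $\sigma=m$ and $k=q^{-m}/m$, and put $c=q^{-2}\sum_{t=1}^Ln^t$. Then*
$$\frac L{q^2}\le\liminf_{m\to\infty}J_{\rm ent}\le\limsup_{m\to\infty}J_{\rm ent}\le\frac1{q^2}\sum_{t=1}^L\sum_{j=1}^t\gamma^j,\tag{9}$$
$$\liminf_{m\to\infty}J_{\rm cl}\ge\frac1{q^2}\sum_{t=1}^L\Bigl(\frac n{1+(n-1)c}\Bigr)^t.\tag{10}$$
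*In particular:*

1. *For $n=2$, $L=1$ and $q=5$, we have $J_{\rm ent}<0.0739$ and $J_{\rm cl}>0.0740$ for all large $m$.*
2. *For $L=1$, the ratio $J_{\rm cl}/J_{\rm ent}$ can be made larger than any number below $4n/e^2$.*
3. *For every $n\ge2$ and $L\ge1$, there are $q$ and $m$ such that*
$$J_{\rm cl}>\frac15\Bigl(\frac{4n}{e^2}\Bigr)^LJ_{\rm ent}.$$

*Proof.* The upper bound in (9) is Theorem 1.

Both claimed lower bounds are at most $c$, so it suffices to consider strategies without shared randomness whose cost is at most $c$. Such a strategy has $D_t\le c$ for all $t$. It also satisfies the power constraint of Section IV with
$$P=c/k^2=c\,m^2q^{2m}.$$
For fixed $r$, as $m\to\infty$, we have $(1+P)^{1/m}\to q^2$ and $n^rq^{2L}/\sigma^2\to0$. Therefore $\beta\to q^{-2L/r}$. Sum the bounds of Theorems 2 and 3 over $\tau$, let $m\to\infty$, and then let $r\to\infty$. This gives the lower bounds in (9) and (10).

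For part 1, we have $c=2/25$. The upper bound in (9) is $e^2/100=0.07389\ldots$, and the lower bound in (10) is $2/27=0.07407\ldots$

For parts 2 and 3, let $q\to\infty$, so that $c\to0$. The ratio of the right side of (10) to the right side of (9) tends to
$$\frac{\sum_{t=1}^Ln^t}{\sum_{t=1}^L\sum_{j=1}^t\gamma^j}.$$
For $L=1$ this equals $n/\gamma=4n/e^2$. In general the numerator is at least $n^L$, and the denominator is at most
$$\gamma^L\Bigl(\frac\gamma{\gamma-1}\Bigr)^2<4.8\,\gamma^L.$$
Choosing first $q$ and then $m$ large completes the proof. ∎

Since $8/e^2>1.08$, part 3 with $n=2$ shows that no constant bounds the advantage of entanglement in LQG problems with three controllers. Only two of the three need to share entanglement.

## VI. Discussion and conclusions

The constant $e^2/4$ comes from the uncertainty principle. A rounding error of variance $\rho$ is produced by a wave packet whose frequencies have variance $1/(16\pi^2\rho)$. Those frequencies must fit inside a cell of the dual lattice, which limits $|\Lambda|^{2/m}$ to $8\pi\rho/e$. An ideal classical quantizer with the same error has $|\Lambda|^{2/m}=2\pi e\rho$. The ratio of these two values is $e^2/4$, and the entangled helpers pay it once between them.

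For one step, (9) shows that our strategy is asymptotically within a factor $e^2/4$ of the best entangled strategy, for every $n$. We do not know whether this factor can be reduced.

Our separation is asymptotic in the dimension, and we have not estimated how large $m$ must be. The argument also needs two helpers and a third controller. Whether entanglement can help in an LQG problem with only two controllers, and in particular in Witsenhausen's original counterexample, remains open.

## Appendix A. Proof of Lemma 1

Let $\Gamma=(q\Lambda)^*=\Lambda^*/q$, and let $\Delta$ be a fundamental domain of $\Gamma$. For $\omega\in\Delta$, put
$$F_\omega=\{\nu\in\Gamma:\nu+\omega\in\mathcal V(\Lambda^*)\},\qquad w(\omega)=\sum_{\nu\in F_\omega}|\psi(\nu+\omega)|^2 .$$
The set $F_\omega$ contains exactly one element of each of the $q^m$ cosets of $\Lambda^*$ in $\Gamma$. Hence the maps $a\mapsto e^{2\pi\mathrm i\langle\nu,a\rangle}$, for $\nu\in F_\omega$, are exactly the characters of $\Lambda/q\Lambda$. Also $\int_\Delta w=\|\psi\|_2^2=1$.

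The shared randomness consists of $\omega$, drawn with density $w$, and an independent dither $\Theta$, uniform on the torus $\mathbb R^m/q\Lambda$. Each helper has a register with orthonormal basis $\{|\nu\rangle:\nu\in F_\omega\}$. The joint state is
$$\sum_{\nu\in F_\omega}c_\omega(\nu)\,|\nu\rangle^{\otimes n},\qquad c_\omega(\nu)=\frac{\psi(\nu+\omega)}{\sqrt{w(\omega)}} .$$

Put $x_1'=x_1+\Theta$, and $x_i'=x_i$ for $i\ge2$. Helper $i$ measures in the basis
$$q^{-m/2}\sum_{\nu\in F_\omega}e^{2\pi\mathrm i\langle\nu,\,a-x_i'\rangle}|\nu\rangle,\qquad a\in\Lambda/q\Lambda,$$
and calls the outcome $A_i$. This basis is orthonormal by the orthogonality of characters.

Let $x=\sum_ix_i'$, and define the $q\Lambda$-periodic function
$$\varphi_\omega(u)=\sum_{\nu\in F_\omega}c_\omega(\nu)e^{2\pi\mathrm i\langle\nu,u\rangle}.$$
Given $\omega$ and $\Theta$, the outcomes $(a_1,\dots,a_n)$ have probability $q^{-mn}|\varphi_\omega(x-\sum_ia_i)|^2$. Each value of the sum arises from $q^{m(n-1)}$ tuples, so
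$$\Pr\Bigl(\sum_iA_i=a\Bigm|\omega,\Theta\Bigr)=q^{-m}|\varphi_\omega(x-a)|^2 .$$

The point $x$ is uniform on the torus and independent of $\omega$, whatever the inputs are. Given $\omega$, the residue $x-\sum_iA_i$ therefore has density $|\varphi_\omega|^2/|q\Lambda|$ on the torus. Averaging over $\omega$, its Fourier coefficient at $\mu\in\Gamma$ is
$$\begin{aligned}\mathbb E\,e^{-2\pi\mathrm i\langle\mu,\,x-\sum_iA_i\rangle}&=\int_\Delta\sum_{\nu\in\Gamma}\psi(\nu+\mu+\omega)\,\overline{\psi(\nu+\omega)}\,d\omega\\&=\int_{\mathbb R^m}\psi(\nu+\mu)\,\overline{\psi(\nu)}\,d\nu\\&=\int_{\mathbb R^m}|\hat\psi(u)|^2e^{-2\pi\mathrm i\langle\mu,u\rangle}du ,\end{aligned}$$
where the last step is Plancherel's theorem. These are the Fourier coefficients of $E\bmod q\Lambda$, and they determine the law. ∎

## Appendix B. Proof of Lemma 2

We use Siegel's mean value theorem [19]. For $m\ge2$, let $\Lambda$ be drawn from the unique $SL_m(\mathbb R)$-invariant probability measure on lattices of a given covolume. Then the expected number of nonzero lattice points in a ball equals the volume of the ball divided by $|\Lambda|$. By uniqueness, $\Lambda^*$ and $q\Lambda$ also follow the invariant measures for their covolumes.

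The following averaging argument is standard [20]. Suppose that $|\Lambda|^{2/m}$ is a constant larger than $2\pi ev$, and choose $v'>v$ with $2\pi ev'<|\Lambda|^{2/m}$. If $N^v\notin\mathcal V(\Lambda)$, then some nonzero lattice point is within distance $\|N^v\|$ of $N^v$. A ball of radius $\sqrt{mv'}$ has volume at most $(2\pi ev')^{m/2}$. Therefore
$$\mathbb E_\Lambda\Pr\bigl(N^v\notin\mathcal V(\Lambda)\bigr)\le\Pr\bigl(\|N^v\|^2>mv'\bigr)+\frac{(2\pi ev')^{m/2}}{|\Lambda|}\longrightarrow0.\tag{11}$$

The hypothesis $\rho/(s+\rho)>e^2/(4q^2)$ allows us to fix the covolume so that
$$\frac{2\pi e(s+\rho)}{q^2}<|\Lambda|^{2/m}<\frac{8\pi\rho}e ,$$
with $|\Lambda|^{2/m}$ independent of $m$. By the left inequality, (11) applies to $q\Lambda$ with $v=s+\rho$. By the right inequality, it applies to $\Lambda^*$ with $v=v_0:=1/(16\pi^2\rho)$. For each $m$, choose a lattice for which the sum of the two probabilities is at most its mean. This proves part 2, and it also gives
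$$\delta:=\Pr\bigl(N^{v_0}\notin\mathcal V(\Lambda^*)\bigr)\to0 .$$

Let $g(\nu)=(8\pi\rho)^{m/4}e^{-4\pi^2\rho\|\nu\|^2}$. Then $g^2$ is the density of $\mathcal N(0,v_0I_m)$, and $|\hat g|^2$ is the density of $\mathcal N(0,\rho I_m)$. Define
$$\psi=\frac{g\,\mathbf 1_{\mathcal V(\Lambda^*)}}{\sqrt{1-\delta}} .$$
This function has unit norm, and $\|\psi-g\|_2^2=2-2\sqrt{1-\delta}\to0$. By the Cauchy–Schwarz inequality and Plancherel's theorem,
$$\int\bigl||\hat\psi|^2-|\hat g|^2\bigr|\le2\|\psi-g\|_2\to0,$$
which proves part 1. ∎

## Appendix C. Proof of Lemma 3

Write $\xi=\sum_i\xi_i$ and $F=(F_1,\dots,F_n)$. We treat the noise scales above and below $1$ separately.

Let $N'$ be independent white Gaussian noise of variance $K-1$. For each $i$,
$$\begin{aligned}\Phi_K(\xi|F)-\Phi_1(\xi|F)&=I(N';\xi+N^1+N'\mid F)\\&\le I(N';\xi_i+N^1+N'\mid F_i)=\Phi_K(\xi_i|F_i)-\Phi_1(\xi_i|F_i).\end{aligned}\tag{12}$$
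The inequality follows by revealing $\xi_j$ for all $j\ne i$. It is the Kaimanovich–Vershik inequality for the entropy of sums [21], [22].

Expanding $h(X,X+N^1|H)$ in two ways gives, for any $X$ and $H$,
$$\Phi_1(X|H)=h(N^1)-h(X\mid H,X+N^1).$$
After averaging (12) over $i$, it therefore suffices to show that
$$h(\xi\mid F,\xi+N^1)\ge\frac1n\sum_ih(\xi_i\mid F_i,\xi_i+N^1)+\frac m2\ln\frac n{1+(n-1)D}.\tag{13}$$

Let $O_i$ be $\xi_i$ plus white Gaussian noise of variance $1/n$, independently for each $i$. Then $\sum_iO_i$ is $\xi$ plus unit noise. Given all the $(F_i,O_i)$, the $\xi_i$ are independent, and the law of $\xi_i$ depends only on $(F_i,O_i)$.

The entropy power inequality [18] states that $e^{2h(\cdot)/m}$ is superadditive over sums of independent vectors in $\mathbb R^m$. Apply it to these conditional laws, use the arithmetic-geometric mean inequality, and average. This gives
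$$h(\xi\mid F,\xi+N^1)\ge h(\xi\mid F,O_1,\dots,O_n)\ge\frac m2\ln n+\frac1n\sum_ih(\xi_i|F_i,O_i).\tag{14}$$

Finally, we can realize $O_i$ as $(O'+(n-1)O'')/n$, where $O'=\xi_i+N^1$ and $O''=\xi_i+N^{1/(n-1)}$ have independent noises. Hence
$$h(\xi_i|F_i,O_i)\ge h(\xi_i|F_i,O',O'')=h(\xi_i|F_i,O')-I(\xi_i;O''\mid F_i,O').\tag{15}$$
By hypothesis, $O''$ can be estimated from $(F_i,O')$ with mean-square error at most $m\bigl(D+\frac1{n-1}\bigr)$. The Gaussian law maximizes entropy for a given second moment, so
$$I(\xi_i;O''\mid F_i,O')\le\frac m2\ln\frac{D+1/(n-1)}{1/(n-1)}=\frac m2\ln\bigl(1+(n-1)D\bigr).$$
Together with (14) and (15), this proves (13). ∎
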